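\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Quot}{\mathsf{Quot}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\RHom}{\mathrm{RHom}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rationality in the virtual $K$-theory of Quot schemes]
{A short proof of rationality in the virtual $K$-theory of Quot schemes of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbesfeld, Johnson, Lim, Oprea and Pandharipande proved that the virtual
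$K$-theoretic tautological series of Quot schemes of surfaces are rational for
curve classes of Seiberg-Witten length $N$. We give a direct proof, which needs
no universality theorem and no auxiliary surface. After an ample twist of the
obstruction bundles, the localization terms become integrals over symmetric
products of curves. These are evaluated by one Riemann-Roch calculation, and the
twist is removed by polynomiality. The proof also shows that the only possible
poles are $q=0$ and $q=1$, and bounds the order of the latter for every $N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a nonsingular complex projective surface $X$ with canonical class $K$. The
points of $\Quot_X(\C^N,\beta,n)$ are the exact sequences
$$0\to S\to \C^N\otimes\cO_X\to Q\to 0$$
in which $Q$ is a torsion sheaf with $c_1(Q)=\beta$ and $\chi(Q)=n$. This scheme
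has a perfect obstruction theory with virtual tangent bundle
$\mathrm{Ext}^\bullet(S,Q)$, see \cite{MOP}. Hence virtual Euler characteristics
$\chi^{\vir}(V)=\chi(V\otimes\cO^{\vir})$ are defined. Their generating series
were studied by Arbesfeld, Johnson, Lim, Oprea and Pandharipande \cite{AJLOP}.
Our purpose is to give a simpler proof of the rationality theorem of that paper.

\subsection{Seiberg-Witten invariants}
Let $\Hilb_b$ be the Hilbert scheme of divisors of class $b$, with universal
divisor $\mathcal D$ and Abel-Jacobi map $\mathsf{AJ}:\Hilb_b\to\Pic^b(X)$.
Throughout, $\pi$ denotes the projection along $X$. The scheme $\Hilb_b$ has
virtual tangent bundle $\mathrm R\pi_\star\cO_{\mathcal D}(\mathcal D)$, of rank
$\frac12\, b\cdot(b-K)$. Writing $h=c_1(\cO(\mathcal D)|_{\Hilb_b\times\pt})$,
the Seiberg-Witten invariant of \cite{DKO} is
$$\SW(b)=\sum_{p\geq0}\mathsf{AJ}_\star\left(h^p\cap[\Hilb_b]^{\vir}\right)
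\in H_\star(\Pic^b(X)).$$
If $b\cdot(b-K)=0$, this is the integer $\deg\,[\Hilb_b]^{\vir}$.

Call an ordered decomposition $\beta=\beta_1+\ldots+\beta_N$ into effective,
possibly zero, classes {\it admissible} if $\SW(\beta_i)\neq0$ for all $i$. There
are finitely many. Following Lim \cite{L}, the class $\beta$ has {\it
Seiberg-Witten length $N$} if each admissible decomposition satisfies
\begin{equation}\label{length}
\beta_i\cdot(K-\beta_i)=0,\qquad 1\leq i\leq N.
\end{equation}
This is the case if $\beta=0$, or if $p_g(X)>0$.

\subsection{K-theory}
A class $\alpha\in K^0(X)$ and the universal quotient $\mathcal Q$ determine the
tautological class $\alpha^{[n]}=\mathrm R\pi_\star(\mathcal Q\otimes\alpha)$.
Given $\alpha_1,\ldots,\alpha_\ell\in K^0(X)$ and integers
$k_1,\ldots,k_\ell\geq0$, put
$$\mathsf Z=\sum_{n\in\Z}q^n\,\chi^{\vir}\left(\Quot_X(\C^N,\beta,n),\,
\wedge^{k_1}\alpha_1^{[n]}\otimes\cdots\otimes\wedge^{k_\ell}\alpha_\ell^{[n]}\right).$$
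The first assertion below is \cite[Theorem 1]{AJLOP}.

\begin{theorem}\label{main}
If $\beta$ has Seiberg-Witten length $N$, then $\mathsf Z$ is the Laurent
expansion of a rational function in $q$. This function has no poles in
$\C\smallsetminus\{0,1\}$.
\end{theorem}

A small addition to the proof controls the pole at $q=1$. Let $\rho\geq 0$ be the
least integer such that $(K-\beta_i)\cdot\beta\leq\rho$ for all parts $\beta_i$
of all admissible decompositions.

\begin{theorem}\label{pole}
In Theorem \ref{main}, the pole at $q=1$ has order at most
$$2(k_1+\ldots+k_\ell)+\rho.$$
\end{theorem}

We have $\rho=0$ when $N=1$ or $\beta=0$. In these two cases the bound is known,
by \cite[Theorem 4]{AJLOP} and \cite[Theorem 1.4]{B} respectively.

\subsection{The method}
The proof in \cite{AJLOP} builds on \cite{OP,JOP,L}. Torus localization leads to
integrals over products of Hilbert schemes of points. The recursion of
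Ellingsrud, G\"ottsche and Lehn \cite{EGL} and a multiplicativity argument express
their generating function through eight families of unknown universal series.
These series are then determined from special geometries, chiefly a blown-up $K3$
surface. Rationality follows by implicit differentiation and a continuity argument
from \cite{JOP}. For $\beta=0$, Bojko \cite{B} gave another proof, based on Joyce's
wall-crossing theory.

We compute the integrals on $X$ itself. The obstruction bundle on each Hilbert
scheme $X^{[m]}$ is the dual of $L^{[m]}$ for a line bundle $L$. If $|L|$ contains
a nonsingular curve $C$, then $c_m(L^{[m]})$ is the class of $C^{[m]}$, where
integration is classical. Such a curve need not exist. However, if we replace $L$
by $L+dH$ with $H$ ample, {\it leaving the rest of the integrand unchanged}, the
integral becomes a polynomial in $d$. We find this polynomial for $d\gg0$ and set
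$d=0$. The closed formula comes out in one piece, so there are no universal series
to construct or to identify. The equivariant parameter is then removed by clearing
one explicit denominator.

Several ingredients are taken from earlier work. The reduction to Seiberg-Witten
invariants in Step 1 below is due to Lim \cite{L}; we include a proof. Oprea and
Pandharipande \cite{OP} used the cycles $C^{[m]}$ for a nonsingular canonical
curve $C$. Localization integrals over symmetric products were evaluated by Marian
and Oprea \cite{MO}. The use of Lagrange inversion, followed by symmetry in the
roots of an equation, comes from \cite{OP,JOP,L,AJLOP}. Interpolation from ample
classes is of course an old device. Our contribution is the observation that it
can replace universality here, and the resulting calculation.

\subsection{Plan of the paper}
In Section \ref{s2} we compute the equivariant series. In Section \ref{s3} we
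deduce Theorem \ref{main}, then Theorem \ref{pole}, and work out two examples.

\section{A direct calculation}\label{s2}

\subsection{Setup}
Let $t$ be the standard character of $\C^\star$, and set $t_i=t^i$. We let
$\C^\star$ act on the $i$th summand of $\C^N$ by $t_i^{-1}$, and consider the
equivariant series
$$\mathsf Z^\dagger=\sum_{n\in\Z}q^n\,\chi^{\vir}\left(\Quot_X(\C^N,\beta,n),W\right),
\qquad W=\bigotimes_{s=1}^\ell\wedge_{y_s}\alpha_s^{[n]},$$
where $\wedge_y=\sum_k y^k\wedge^k$. Its coefficients are characters of virtual
representations, so they lie in $\Z[t,t^{-1}]$. We recover $\mathsf Z$ by taking
the coefficient of $y^k=y_1^{k_1}\cdots y_\ell^{k_\ell}$ and setting $t=1$.

We work over the ring $R=\Q(t)[\![y_1,\ldots,y_\ell]\!]$. With $r_s=\rk\alpha_s$,
define
$$P(z)=\prod_{j=1}^N\left(1-\frac z{t_j}\right),\qquad
f(z)=\prod_{s=1}^\ell\left(1+\frac{y_s}z\right)^{r_s},$$
$$J(z)=z\left(P'(z)-P(z)\frac{f'(z)}{f(z)}\right)\prod_{j=1}^N\left(-\frac{t_j}z\right).$$
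Since $t_i$ is a simple root of $P$, there is a unique $z_i\in t_i+qR[\![q]\!]$
with
\begin{equation}\label{roots}
P(z_i)=q\,f(z_i).
\end{equation}
For a divisor class $b$, we also need the integers
$$e_s(b)=\chi(X,\alpha_s(-b))-\chi(X,\alpha_s(-K)).$$

\begin{theorem}\label{formula}
If $\beta$ has Seiberg-Witten length $N$, then
$$\mathsf Z^\dagger=q^{-\beta\cdot K}\,\mathsf G(z_1,\ldots,z_N),$$
where
\begin{multline*}
\mathsf G=\prod_{i,s}\left(1+\frac{y_s}{t_i}\right)^{e_s(0)}
\sum_{\beta_1+\ldots+\beta_N=\beta}\ \prod_i\SW(\beta_i)\,J(z_i)^{\gamma_i\cdot K}\\
\cdot\prod_{i,s}\left(1+\frac{y_s}{z_i}\right)^{-e_s(\beta_i)}
\prod_{i\neq j}\left(1-\frac{z_j}{z_i}\right)^{-\gamma_i\cdot\gamma_j}.
\end{multline*}
The sum is over admissible decompositions, and $\gamma_i=K-\beta_i$.
\end{theorem}

This corresponds to the $K$-theoretic case of \cite[Theorem 17]{AJLOP}, written in
other variables. No result of \cite{AJLOP} enters the proof.

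\subsection{Symmetric products}
Let $C$ be a nonsingular connected projective curve of genus $g$, and let
$\mathcal Z\subset C^{[m]}\times C$ be the universal divisor. By \cite{M} or
\cite[Chapter VIII]{ACGH}, there are classes $\eta,\theta\in H^2(C^{[m]})$ and
$\xi\in H^1(C^{[m]})\otimes H^1(C)$ with
$$[\mathcal Z]=\eta+\xi+m\,\pt,\qquad \xi^2=-2\theta\,\pt,\qquad
\int_{C^{[m]}}\eta^{m-p}\,\frac{\theta^p}{p!}=\binom gp\quad(0\leq p\leq m).$$
In particular,
\begin{equation}\label{curve}
\ch\cO(-\mathcal Z)=e^{-\eta}\left(1-\xi-(m+\theta)\,\pt\right).
\end{equation}

Now regard $\eta,\theta$ as indeterminates. For {\it any} integer $g$, let
$\langle\ \rangle_{g,m}$ be the linear functional on power series which takes the
part of degree $m$ and sends $\eta^{m-p}\theta^p/p!$ to $\binom gp$. Its values are
polynomial in $g$. The binomial theorem gives, as in \cite[Section 7]{T},
$$\left\langle\Psi(\eta)\,e^{\theta B(\eta)}\right\rangle_{g,m}
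=[\eta^m]\ \Psi(\eta)\left(1+\eta B(\eta)\right)^g.$$
For an invertible series $\phi(\eta)$, the Lagrange inversion formula \cite{G}
states that $\sum_m q^m[\eta^m]\,\phi^m\Psi$ equals $\Psi/(1-\eta\phi'/\phi)$,
evaluated at the power series solution of $\eta=q\phi(\eta)$. Combining the two
formulas, we obtain
\begin{equation}\label{lagrange}
\sum_{m\geq0}q^m\left\langle\phi^m e^{-\theta\phi'/\phi}\,\Psi\right\rangle_{g,m}
=\Psi\cdot\left(1-\eta\frac{\phi'}\phi\right)^{g-1}\bigg|_{\eta=q\phi(\eta)}.
\end{equation}

\subsection{Calculation}
We prove Theorem \ref{formula} in three steps.

\medskip\noindent{\it Step 1. Localization.}
A fixed subsheaf of $\C^N\otimes\cO_X$ is a direct sum of $N$ ideal sheaves. By
\cite{F}, the Hilbert scheme of curves and points on $X$ is a disjoint union of
products $X^{[m]}\times\Hilb_b$, via $(Z,D)\mapsto I_Z(-D)$. The fixed loci are
therefore
$$\mathsf F=\prod_{i=1}^N X^{[m_i]}\times\Hilb_{\beta_i},\qquad
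\beta=\sum_i\beta_i,\qquad n=\sum_i\left(m_i-\frac{\beta_i\cdot(\beta_i+K)}2\right).$$
Over $\mathsf F$, set
$$\mathcal S_i=t_i^{-1}I_{\mathcal Z_i}(-\mathcal D_i),\qquad
\mathcal Q_i=t_i^{-1}\cO-\mathcal S_i,\qquad
T_{ij}=\RHom_\pi(\mathcal S_i,\mathcal Q_j).$$
The fixed part of the virtual tangent bundle is $\sum_iT_{ii}$, and the moving part
is $\sum_{i\neq j}T_{ij}$. Virtual localization \cite{GP}, \cite[Section 3]{Qu} and
virtual Riemann-Roch \cite{CFK,FG} give
$$\chi^{\vir}\left(\Quot_X(\C^N,\beta,n),W\right)=\sum_{\mathsf F}\int_{[\mathsf F]^{\vir}}\Omega,
\qquad
\Omega=\frac{\ch W\cdot\prod_i\td T_{ii}}{\prod_{i\neq j}\ch\wedge_{-1}T_{ij}^\vee}.$$
Here $\ch$ treats $t$ as a scalar, so $\Omega\in H^\star(\mathsf F,R)$.

Serre duality and the standard identity
$\RHom_\pi(I_{\mathcal Z},I_{\mathcal Z})=\mathrm R\pi_\star\cO-TX^{[m]}$ show that
\begin{align*}
T_{ii}&=\RHom_\pi(I_{\mathcal Z_i},\cO(\mathcal D_i))-\RHom_\pi(I_{\mathcal Z_i},I_{\mathcal Z_i})\\
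&=TX^{[m_i]}+\mathrm R\pi_\star\cO_{\mathcal D_i}(\mathcal D_i)-E_i^\vee,
\end{align*}
where $E_i=\pi_\star\cO_{\mathcal Z_i}(K-\mathcal D_i)$ is a bundle of rank $m_i$.
On a projective scheme, the virtual class depends only on the $K$-theory class of
the virtual tangent bundle \cite[Theorem 4.6]{S}. We may thus use the product
obstruction theory with the $E_i^\vee$ added as extra obstructions:
$$[\mathsf F]^{\vir}=\prod_i(-1)^{m_i}c_{m_i}(E_i)\ \cap\
\prod_i\,[X^{[m_i]}]\times[\Hilb_{\beta_i}]^{\vir}.$$

The bundle $\cO(\mathcal D_i)$ is the pullback of a normalized Poincar\'e bundle,
twisted by a line bundle on $\Hilb_{\beta_i}$ with first Chern class $h_i$. By
Grothendieck-Riemann-Roch, $\Omega\prod_ic_{m_i}(E_i)$ is then a polynomial in the
$h_i$ whose coefficients are pulled back from
$\prod_iX^{[m_i]}\times\Pic^{\beta_i}(X)$. By the projection formula, $\mathsf F$
contributes zero if some $\SW(\beta_i)$ vanishes.

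Only admissible decompositions remain, and we fix one. By \eqref{length}, each
$[\Hilb_{\beta_i}]^{\vir}$ is a zero-cycle of degree $\SW(\beta_i)$, and
$n=|m|-\beta\cdot K$, where $|m|=\sum m_i$. The contribution of this decomposition
to $\mathsf Z^\dagger$ is therefore
\begin{equation}\label{contribution}
q^{-\beta\cdot K}\prod_i\SW(\beta_i)\sum_{m_1,\ldots,m_N\geq0}(-q)^{|m|}\,\mathsf I_m,
\end{equation}
where
$$\mathsf I_m=\int_{\prod X^{[m_i]}}\Omega\cdot\prod_ic_{m_i}\left((K-D_i)^{[m_i]}\right).$$
Here $\Omega$ is restricted to any choice of divisors $D_i\in\Hilb_{\beta_i}$. The
choice does not matter, as $\Pic^{\beta_i}(X)$ is connected.

\medskip\noindent{\it Step 2. Reduction to curves.}
Let $H$ be ample. For $d\in\Z$, put $A=K+dH$ and
$$\mathsf I_m(d)=\int_{\prod X^{[m_i]}}\Omega\cdot\prod_ic_{m_i}\left((A-D_i)^{[m_i]}\right),$$
with the same class $\Omega$. By Grothendieck-Riemann-Roch, $\mathsf I_m(d)$ is a
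polynomial in $d$.

For $d\gg0$, choose nonsingular connected curves $C_i\in|A-D_i|$. Their genera are
$$g_i(d)=1+\tfrac12(\gamma_i+dH)\cdot(\gamma_i+dH+K).$$
The equation of $C_i$ induces a section of $(A-D_i)^{[m_i]}$ whose zero scheme is
$C_i^{[m_i]}$, of the expected codimension $m_i$. Hence
$$\mathsf I_m(d)=\int_{\prod C_i^{[m_i]}}\Omega\qquad\text{for }d\gg0.$$

Over $C_i^{[m_i]}\times X$ we have
$I_{\mathcal Z_i}=\cO_X(-C_i)+\cO_{C_i}(-\mathcal Z_i)$ in $K$-theory. We push
\eqref{curve} forward along $C_i\subset X$ by Grothendieck-Riemann-Roch and
multiply by $t_i^{-1}e^{-\beta_i}$. With $x_i=t_ie^{\eta_i}$, this gives
\begin{equation}\label{chS}
\begin{aligned}
\ch\mathcal S_i&\equiv\frac{e^{-A}}{t_i}
+\frac{e^{-\beta_i}-e^{-A}-(m_i+\theta_i)\,\pt}{x_i},\\
\ch\mathcal Q_j&\equiv\frac{1-e^{-A}}{t_j}
-\frac{e^{-\beta_j}-e^{-A}-(m_j+\theta_j)\,\pt}{x_j}.
\end{aligned}
\end{equation}
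The omitted terms come from $\xi$, and their K\"unneth factor on $X$ lies in
$H^3(X)$. No term has a factor in $H^1(X)$, so the omitted terms do not affect
\begin{equation}\label{grr}
\begin{aligned}
\ch T_{ij}&=\int_X\ch(\mathcal S_i)^\vee\,\ch\mathcal Q_j\,\td X,\\
\ch\mathrm R\pi_\star(\mathcal Q_j\otimes\alpha_s)&=\int_X\ch\mathcal Q_j\,\ch\alpha_s\,\td X.
\end{aligned}
\end{equation}
After substituting \eqref{chS}, the right sides of \eqref{grr} make sense for all
$d\in\Z$. They are power series in indeterminates $\eta_i,\theta_i$, with
coefficients polynomial in $d$. Their constant terms record the ranks and weights
of the classes on the left when $d\gg0$, so they do not depend on $d$.

The class $\Omega$ is a product of multiplicative characteristic classes of the
$K$-theory classes in \eqref{grr}, each of which has a single weight. The
multiplicative class attached to an invertible series $F$ over $R$ is
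\begin{equation}\label{mult}
F(U)=F(0)^{\rk U}\exp\Big(\sum_{p\geq1}(\log F)^{(p)}(0)\,\ch_pU\Big),
\end{equation}
the weight of $U$ being absorbed into $F$. Thus \eqref{chS}--\eqref{mult} define a
power series $\Omega_d$ in the $\eta_i,\theta_i$, with coefficients in $R[d]$, which
represents the restriction of $\Omega$ for $d\gg0$. Consequently
\begin{equation}\label{interpolation}
\mathsf I_m(d)=\langle\Omega_d\rangle,
\end{equation}
where the bracket applies $\langle\ \rangle_{g_i(d),m_i}$ in each pair
$\eta_i,\theta_i$. Both sides are polynomials in $d$, so \eqref{interpolation} holds
for $d=0$ as well.

\medskip\noindent{\it Step 3. Evaluation at $d=0$.}
Now $A=K$. By \eqref{length},
$$g_i(0)-1=\gamma_i\cdot K,\qquad \chi(K-\beta_j)=\chi(\cO_X)=\chi(K).$$
We evaluate \eqref{grr}. By the last two equalities, the summand $t_ie^K$ of
$\ch(\mathcal S_i)^\vee$ pairs nontrivially only with the term
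$(m_j+\theta_j)\,\pt/x_j$ of $\ch\mathcal Q_j$. The other summand of
$\ch(\mathcal S_i)^\vee$ starts in $H^2(X)$ with $-x_i\gamma_i$, while
$\ch\mathcal Q_j$ starts in $H^2(X)$ with $K/t_j-\gamma_j/x_j$. Therefore $\Omega_0$
is computed from
\begin{align*}
\ch T_{ij}&=(m_j+\theta_j)\frac{t_i}{x_j}-(\gamma_i\cdot K)\frac{x_i}{t_j}
+(\gamma_i\cdot\gamma_j)\frac{x_i}{x_j},\\
\ch\alpha_s^{[n]}&=\sum_j\left(r_s\frac{m_j+\theta_j}{x_j}+\frac{e_s(0)}{t_j}
-\frac{e_s(\beta_j)}{x_j}\right).
\end{align*}

By \eqref{mult}, a summand $(m+\theta)e^{-\eta}$ of $\ch U$ contributes the factor
$$F(-\eta)^m\exp\Big(-\theta\,\frac{d}{d\eta}\log F(-\eta)\Big)$$
to $F(U)$. For the summands above containing $m_j+\theta_j$, the product of the
series $F(-\eta_j)$ is
$$f(x_j)\cdot\frac{-\eta_j}{1-x_j/t_j}\cdot\prod_{i\neq j}\frac1{1-x_j/t_i}
=-\phi_j(\eta_j),\qquad\text{where }\ \phi_j=\frac{\eta_j\,f(x_j)}{P(x_j)}.$$
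The three factors come from $W$, from $\td T_{jj}$, and from the $T_{ij}$ with
$i\neq j$. All other summands are integer multiples of Chern characters of line
bundles, and we read off their contributions directly:
\begin{multline*}
(-1)^{|m|}\Omega_0=\prod_i\phi_i^{m_i}e^{-\theta_i\phi_i'/\phi_i}
\cdot\prod_i\bigg(\frac1{\eta_i}\prod_j\Big(1-\frac{t_j}{x_i}\Big)\bigg)^{\gamma_i\cdot K}\\
\cdot\prod_{i,s}\frac{(1+y_s/t_i)^{e_s(0)}}{(1+y_s/x_i)^{e_s(\beta_i)}}
\cdot\prod_{i\neq j}\left(1-\frac{x_j}{x_i}\right)^{-\gamma_i\cdot\gamma_j}.
\end{multline*}

Only the first product involves the $m_i$ or the $\theta_i$. We can therefore sum
\eqref{contribution} by applying \eqref{lagrange} in each variable in turn. The
equation $\eta_i=q\phi_i(\eta_i)$ is \eqref{roots}, so $x_i$ becomes $z_i$. The
first product is replaced by $\prod_i(1-\eta_i\phi_i'/\phi_i)^{\gamma_i\cdot K}$.
This combines with the second product, because
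$$\left(1-\eta_i\frac{\phi_i'}{\phi_i}\right)\frac1{\eta_i}\prod_j\Big(1-\frac{t_j}{x_i}\Big)
=x_i\left(\frac{P'}P-\frac{f'}f\right)(x_i)\cdot P(x_i)\prod_j\Big(-\frac{t_j}{x_i}\Big)=J(x_i).$$
Summing over admissible decompositions proves Theorem \ref{formula}.\qed

\section{Rationality in K-theory and examples}\label{s3}

\subsection{Rationality}
{\it Proof of Theorem \ref{main}.}
The function $\mathsf G$ is symmetric in $z_1,\ldots,z_N$, with the $t_i$ held
fixed. Indeed, permuting the $z_i$ amounts to permuting the $\beta_i$, which
preserves admissibility.

Let $\Lambda=\Q[t,t^{-1}]$, and let $u$ be an indeterminate. Since $f=1+O(y)$, the
equation
\begin{equation}\label{zeta}
P(\zeta)=P(u)f(\zeta)
\end{equation}
has a unique power series solution $\zeta(u)=u+O(y)$. It is found order by order in
$y$, dividing by $P'(u)$ at each stage, so its coefficients lie in
$\Lambda[u,u^{-1},P'(u)^{-1}]$. For indeterminates $u_1,\ldots,u_N$, consider the
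symmetric polynomial
$$\delta=u_1\cdots u_N\cdot\delta_0,\qquad
\delta_0=\prod_iP'(u_i)\prod_{i\neq j}(u_i-u_j),$$
and write $\zeta_i=\zeta(u_i)$. The series $J(\zeta_i)$, $1+y_s/t_i$,
$1+y_s/\zeta_i$ and $1-\zeta_j/\zeta_i$ have coefficients in
$\Lambda[u_1,\ldots,u_N,\delta^{-1}]$, and their values at $y=0$ are units of this
ring. Hence
\begin{equation}\label{symmetric}
[y^k]\,\mathsf G(\zeta_1,\ldots,\zeta_N)=\mathsf p/\delta^M
\end{equation}
for some $M\geq0$ and some symmetric polynomial $\mathsf p\in\Lambda[u_1,\ldots,u_N]$.

Now substitute $u_i=z_i|_{y=0}\in t_i+q\,\Q(t)[\![q]\!]$. Then $\delta$ becomes
invertible, and $\zeta_i$ becomes $z_i$ by uniqueness. The $u_i$ are the $N$ roots of
$P(u)-q$, whose leading coefficient is a unit of $\Lambda$. The symmetric
polynomials $\mathsf p$ and $\delta$ thus become elements of $\Lambda[q]$, and
Theorem \ref{formula} gives
$$\delta^M\cdot q^{\beta\cdot K}\,[y^k]\,\mathsf Z^\dagger=\mathsf p.$$
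All three of $\delta$, $\mathsf p$ and $[y^k]\,\mathsf Z^\dagger$ have coefficients
in $\Lambda$, so we may set $t=1$. The value of $\delta$ is then computed from the
roots of $(1-u)^N=q$:
$$u_1\cdots u_N=1-q,\qquad
\prod_iP'(u_i)=\pm\prod_{i\neq j}(u_i-u_j)=\pm N^Nq^{N-1}.$$
Thus $\delta|_{t=1}=\pm N^{2N}q^{2N-2}(1-q)$, and
$\mathsf Z\in\Q[q,q^{-1},(1-q)^{-1}]$.\qed

\subsection{The order of the pole}
{\it Proof of Theorem \ref{pole}.}
We keep track of the powers of the $u_i$ in \eqref{symmetric}. In \eqref{zeta}, put
$y_s=u^2v_s$ and $\zeta=u(1+w)$. The equation becomes
$$\frac{P(u+uw)-P(u)}u=\frac{P(u)}u\left(\prod_s\Big(1+\frac{uv_s}{1+w}\Big)^{r_s}-1\right).$$
Both sides are power series in $w$ and $v$ over $\Lambda[u]$. The left side is
$P'(u)w+O(w^2)$ and the right side is $O(v)$. So $w=O(v)$, with coefficients in
$\Lambda[u,P'(u)^{-1}]$.

To treat all $i$ at once, substitute $y_s=(u_1\cdots u_N)^2v_s$. Since
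$f'/f=-\sum_sr_sy_s/(z^2+zy_s)$, the series
$$1+y_s/\zeta_i,\qquad u_i^{N-1}J(\zeta_i),\qquad u_i\,(1-\zeta_j/\zeta_i)\quad(i\neq j)$$
are then units in $\Lambda[u_1,\ldots,u_N,\delta_0^{-1}][\![v]\!]$. Each summand of
$\mathsf G$ is therefore a unit times a monomial, in which the exponent of $u_i$ is
$$\sum_{j\neq i}\gamma_i\cdot(\gamma_j-K)=-\gamma_i\cdot\beta\geq-\rho,$$
by \eqref{length}. It follows that
$$(u_1\cdots u_N)^{2(k_1+\ldots+k_\ell)+\rho}\ [y^k]\,\mathsf G(\zeta_1,\ldots,\zeta_N)$$
is a symmetric polynomial divided by a power of $\delta_0$. Specializing as before,
we conclude that $(1-q)^{2(k_1+\ldots+k_\ell)+\rho}\,\mathsf Z\in\Q[q,q^{-1}]$.\qed

\subsection{Examples}
Below, $u_1,\ldots,u_N$ are the roots of $P(u)=q$.

\begin{example}
Take $\beta=0$, $\ell=1$, $k_1=1$, and work modulo $y^2$. The polynomial
$z(P(z)-qf(z))=z(P(z)-q)-qry$ has the roots $z_1,\ldots,z_N$ and $z_0=qry/(1-q)$.
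Differentiating it at $z_i$ gives
$$J(z_i)=\prod_{0\leq j\leq N,\ j\neq i}\left(1-\frac{z_j}{z_i}\right).$$
Theorem \ref{formula} therefore reads
$$\mathsf Z^\dagger\equiv\prod_{i=1}^N\left(1-\frac{z_0}{u_i}\right)^{K^2}
\left(\frac{1+y/t_i}{1+y/u_i}\right)^{K\cdot c_1(\alpha)-rK^2}.$$
Using $\sum u_i^{-1}=(1-q)^{-1}\sum t_i^{-1}$, we obtain
$$\mathsf Z=-N\left(rK^2\,\frac{q^2}{(1-q)^2}+K\cdot c_1(\alpha)\,\frac q{1-q}\right),$$
in agreement with \cite[Example 7]{AJLOP}.
\end{example}

\begin{example}
Let $X$ be minimal of general type with $p_g>0$. The only classes with nonzero
Seiberg-Witten invariant are $0$ and $K$, see \cite{DKO,L}. Take $N=2$, $\beta=K$ and
all $k_s=0$. At $y=0$ we have $J(u_i)=\prod_{j\neq i}(1-u_j/u_i)$, so
$$\mathsf Z=q^{-K^2}\,\SW(K)\left(\Big(1-\frac{u_1}{u_2}\Big)^{K^2}
+\Big(1-\frac{u_2}{u_1}\Big)^{K^2}\right),\qquad u_{1},u_2=1\pm\sqrt q.$$
The pole at $q=1$ has order exactly $K^2=\rho$. Thus the term $\rho$ cannot be
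omitted from Theorem \ref{pole}.
\end{example}

\end{document}
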